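\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Herm}{\operatorname{Herm}_3(Q)}
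\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}

\begin{document}
\title{The third unramified cohomology group of cubic threefolds and fourfolds over fields of dimension two.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct smooth cubic threefolds and fourfolds containing a line whose third unramified cohomology group is not constant. They exist over every $p$-adic field, every number field and the function field of every complex surface. It follows that Galois descent fails for their cycles of codimension two. We also show that, over every complex surface, there are fibrations in such cubics which violate the integral Hodge conjecture.
\end{abstract}
\tableofcontents

\section*{Introduction}
The third unramified cohomology group $H^3_{\nr}(X,\Q/\Z(2))$ of a smooth projective variety $X$ over a field $k$ is the birational invariant which comes next after the Brauer group. If $X$ is stably rational, the group is \emph{constant}, that is, all its elements come from $k$. It also governs cycles of codimension two. For a rationally connected complex variety it measures the failure of the integral Hodge conjecture in degree four \cite{CTV}, and over a non-closed field it is tied to the Galois-invariant cycle classes which are not defined over $k$ \cite{CT15}.

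For smooth cubic hypersurfaces of dimension at least five in characteristic zero, cycles of codimension two give nothing new \cite[\S5]{CT15}. In dimensions three and four there is a series of vanishing theorems. Voisin proved the integral Hodge conjecture for complex cubic fourfolds \cite{V07}, and their third unramified cohomology stays constant over every extension of $\C$ \cite{ACP,V15}. Over finite fields, vanishing theorems in both dimensions follow from work of Parimala--Suresh, Charles--Pirutka and Colliot-Th\'el\`ene \cite{PS,CP,CT19}. Building on \cite{V13}, Colliot-Th\'el\`ene and Pirutka proved that the group vanishes for every smooth cubic threefold over the function field of a complex curve. They deduced the integral Hodge conjecture in degree four for all fibrations in cubic threefolds over a curve \cite{CTP}.

In the other direction, Colliot-Th\'el\`ene found non-constant classes of order three on diagonal cubic threefolds, such as $x_0^3+x_1^3+x_2^3+ax_3^3+bx_4^3=0$ over $\C(a,b)$ \cite{CT18}. On fourfolds his construction gives classes of degree four rather than three. Moreover, non-constant classes of order three cannot occur on a cubic containing a line, because such a cubic has a unirational parametrization of degree two.\\

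Two cases therefore remain over fields of cohomological dimension two: cubic threefolds containing a line, and cubic fourfolds. As far as we know, it was open whether the group is always constant in these cases. We show that it is not.

\begin{thma}\label{thmA}
Let $k$ be a field of characteristic different from $2$ and $3$. Assume that $k$ is a non-archimedean local field, a global field, or the function field of a variety of dimension at least two. Then for $n=3$ and for $n=4$ there is a smooth cubic hypersurface $X\subset\PP^{n+1}_k$ containing a $k$-line such that
$$
H^3(k,\Z/2)\longrightarrow H^3_{\nr}(X,\Z/2)
$$
is not surjective. In particular, $X$ is not stably rational over $k$. If $k$ has characteristic zero, the same holds with coefficients in $\Q/\Z(2)$, and the map
$$
\CH^2(X)\longrightarrow \CH^2(X_{\bar k})^{\operatorname{Gal}(\bar k/k)}
$$
is not surjective.
\end{thma}

We deduce this from a criterion which holds over any field of characteristic different from $2$. Fix a quaternion division algebra $Q=(a,b)$ over $k$. The criterion involves the following objects.
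\begin{enumerate}[(1)]
\item A \emph{hermitian cubic} $X_h\subset\PP^{n+1}_k$. This is a smooth hypersurface with equation $\det h=0$, where $h$ is a $3\times3$ hermitian matrix of linear forms with coefficients in $Q$. Over $\bar k$ it is a Pfaffian cubic.
\item The \emph{class} $\xi_h=[Q]\cup(-m)\in H^3(k(X_h),\Z/2)$, where $m$ is a non-zero principal $2\times2$ minor of $h$, divided by the square of a linear form.
\item The \emph{dual variety} $S_h$, which parametrizes the $Q$-lines in $Q^3$ that are isotropic for all the values of $h$. For general $h$ it is a K3 surface of degree $14$ if $n=4$, and a Fano threefold of degree $14$ if $n=3$ (see \cite{BD,IM}).
\item For $t\in k$, the \emph{cubic fourfold} $Y_t\subset\PP^5_k$ with equation
$$
(1+2t^3)\,x_1x_2x_3=t^2\big(x_1^3+x_2^3+x_3^3-ax_1y_1^2-bx_2y_2^2+ab\,x_3y_3^2\big)+2ab\,t^3y_1y_2y_3,
$$
and the \emph{cubic threefold} $X_t=Y_t\cap\{y_3=0\}$.
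\end{enumerate}

\begin{thma}\label{thmB}
With the above notation, the following hold.
\begin{enumerate}[(i)]
\item The class $\xi_h$ is unramified on $X_h$.
\item It is zero if and only if $S_h$ has a closed point of odd degree.
\item Assume $\operatorname{char}k\neq3$ and $t(t^3-1)(8t^3+1)(8t^3-27)\neq0$. Then $X_t$ and $Y_t$ are hermitian cubics containing a $k$-line, and their classes vanish at a $k$-point.
\item Assume moreover that $k$ has a non-archimedean absolute value such that $|t|<1$ and $Q$ is a division algebra over the completion. Then the classes of $X_t$ and $Y_t$ are not constant.
\end{enumerate}
\end{thma}

For instance, over $\Q_p$ one can take the quaternion division algebra and $t=p$, for any prime $p$. The phenomenon is not confined to special equations, and it has a counterpart over the complex numbers.

\begin{cora}\label{corC}\leavevmode
\begin{enumerate}[(i)]
\item Let $k$ be a $p$-adic field. The cubic forms in five variables which define a smooth threefold $X$ with $H^3_{\nr}(X,\Q/\Z(2))\neq0$ contain a non-empty open set for the $p$-adic topology.
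\item Let $B$ be any smooth connected projective complex surface, and let $n=3$ or $4$. There is a smooth projective variety $\mathcal X$ with a morphism to $B$, whose generic fibre is a smooth cubic $n$-fold containing a line, such that the integral Hodge conjecture fails in $H^4(\mathcal X,\Z)$. If $B$ is rational, then $\mathcal X$ is unirational.
\end{enumerate}
\end{cora}

Thus the theorem of \cite{CTP} on fibrations over curves does not extend to any base of dimension two. Our cubics over $\C(B)$ are not obtained by base change from $\C$. We make no claim about constant cubic threefolds, for which the problem is related to universal cycles on the intermediate Jacobian \cite{V15}.\\

Pfaffian representations of cubics and their dual varieties are classical \cite{BD,Bea,IM}. The criterion \ref{thmB}(ii) uses a version of the Amer--Brumer theorem for zero-cycles, due to Colliot-Th\'el\`ene and Levine \cite{CTL}. In Corollary \ref{corC}(ii) we make a symbol trivial at all the bad valuations of the base, as in \cite{CTO}, and prove that it is non-zero by degenerating a constant, as in \cite{Sch}.

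Points (i), (ii), (iii) and (iv) of Theorem \ref{thmB} are Proposition \ref{unram}, Theorem \ref{criterion}, Proposition \ref{explicit} and Corollary \ref{nonconstant}. Theorem \ref{thmA} and Corollary \ref{corC}(i) are proved in Subsection \ref{fields}, and Corollary \ref{corC}(ii) in Subsection \ref{surface}.\\

Section \ref{prel} recalls what we need on unramified cohomology and quadratic forms. In Section \ref{objects} we construct the cubics and their classes. In Section \ref{main} we prove the criterion and apply it. Three auxiliary lemmas, independent of the rest, are postponed to Section \ref{aux}.\\\\
\textbf{Notation.} All fields have characteristic different from $2$. We write $H^i(F)$ for $H^i(F,\Z/2)$, and $(c)\in H^1(F)$ for the class of $c\in F^*$. The algebra $Q=(a,b)$ has basis $1,\ii,\jj,\ii\jj$, with $\ii^2=a$, $\jj^2=b$, $\ii\jj=-\jj\ii$, and its class is $[Q]=(a)\cup(b)$. Its conjugation, reduced norm and reduced trace are $z\mapsto\bar z$, $N$ and $T$. We always assume that $Q$ is a division algebra over $k$. Absolute values are non-trivial and non-archimedean. Indices in $\{1,2,3\}$ are read modulo $3$.

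\section{Preliminaries about unramified cohomology.}\label{prel}

Everything in this section is known. We state it in the form in which it will be used.

\subsection{Residues and quadratic forms.}

A discrete valuation $v$ on a field $F$, with residue field $\kappa$, gives a residue map $\partial_v\colon H^3(F)\to H^2(\kappa)$, which factors through the completion of $F$. If $k\subset F$ and $v$ is trivial on $k$, then
\begin{equation}\label{residue}
\partial_v\big([Q]\cup(f)\big)=v(f)\,[Q_\kappa].
\end{equation}
For a smooth projective integral $k$-variety $X$, the group $H^3_{\nr}(X,\Z/2)$ consists of the classes in $H^3(k(X))$ with zero residue at all points of codimension one. The definition with coefficients in $\Q/\Z(2)$ is the same. These groups are constant when $X$ is stably rational.

By the Bloch--Ogus theorem, an unramified class $\xi$ comes from a unique element of $H^3_{\text{\'et}}(\oo_{X,x},\Z/2)$, for every $x\in X$. So it has a value $\xi(P)\in H^3(L)$ at every point $P\in X(L)$. In particular, a non-zero class which vanishes at a $k$-point is not constant. We refer to \cite{CT95} for all this.

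\begin{thm}[\cite{MS}]\label{MS}
Let $F$ be an extension of $k$.
\begin{enumerate}[(i)]
\item For $c\in F^*$, the class $[Q]\cup(c)$ is zero if and only if $c$ is a reduced norm from $Q_F$.
\item If $F$ has characteristic zero, the map $H^3(F)\to H^3(F,\Q/\Z(2))$ is injective.
\end{enumerate}
\end{thm}

We use the following standard facts from \cite{Lam}. An isotropic Pfister form is hyperbolic. In particular, $N\otimes\langle1,-c\rangle$ is hyperbolic if and only if $c$ is a reduced norm. By Springer's theorem, an anisotropic form stays anisotropic over any extension of odd degree. Applied to $N$, this says that such extensions do not split a quaternion division algebra.

\begin{lem}\label{witt}\leavevmode
\begin{enumerate}[(i)]
\item A class in the Witt group $W(k(u_1,\dots,u_r))$ with zero second residue at every irreducible polynomial comes from $W(k)$.
\item If $X$ is a smooth cubic hypersurface of positive dimension, then $X$ has a closed point of odd degree and $W(k)\to W(k(X))$ is injective.
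\end{enumerate}
\end{lem}
\begin{proof}
(i). By Milnor's exact sequence \cite[IX.3.1]{Lam}, the class comes from $W(k(u_1,\dots,u_{r-1}))$. Its residues there are zero, because Witt groups inject under purely transcendental extensions. We conclude by induction.

(ii). A $k$-line either lies in $X$ or meets it in a scheme of length three, so $X$ has a point over an extension $k'$ of odd degree. A form which is isotropic over $k(X)$ is isotropic over $k'$ by the Lang--Nishimura lemma, hence over $k$ by Springer's theorem.
\end{proof}

\subsection{Cycles of codimension two.}

The applications to cycles rest on two theorems.

\begin{thm}[{\cite[\S4]{CT15}}]\label{descent}
Let $k$ be a field of characteristic zero, with absolute Galois group $G$. Let $X$ be a smooth projective geometrically rationally connected $k$-variety with a $k$-point, and assume that $\Br(X_{\bar k})$ and $H^3_{\nr}(X_{\bar k},\Q/\Z(2))$ are zero. Then there is an exact sequence
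$$
H^1\big(G,\Pic(X_{\bar k})\otimes\bar k^*\big)\to\frac{H^3_{\nr}(X,\Q/\Z(2))}{H^3(k,\Q/\Z(2))}\to\operatorname{coker}\big(\CH^2(X)\to\CH^2(X_{\bar k})^G\big).
$$
\end{thm}

\begin{thm}[{\cite[Th\'eor\`eme 1.1]{CTV}}]\label{hodge}
Let $X$ be a smooth projective complex variety such that $\CH_0(X)$ is supported on a surface. Then $H^3_{\nr}(X,\Q/\Z(2))$ is isomorphic to the group of integral Hodge classes of degree four modulo the algebraic ones.
\end{thm}

\section{The hermitian cubic $X_h$ and the class $\xi_h$.}\label{objects}

In this section we construct the objects (1)--(4) of the introduction, and we prove points (i) and (iii) of Theorem \ref{thmB}.

\subsection{The determinant of a hermitian matrix.}

Let $\Herm$ be the $15$-dimensional $k$-vector space of matrices
$$
h=\begin{pmatrix}d_1&z_3&\bar z_2\\ \bar z_3&d_2&z_1\\ z_2&\bar z_1&d_3\end{pmatrix},\qquad d_i\in k,\quad z_i\in Q.
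$$
We set
\begin{gather*}
\det h=d_1d_2d_3+T(z_1z_2z_3)-d_1N(z_1)-d_2N(z_2)-d_3N(z_3),\\
m_i=d_{i+1}d_{i+2}-N(z_i),\qquad w_i=\overline{z_{i+1}z_{i+2}}-d_iz_i.
\end{gather*}
The matrix $h$ also defines a quadratic form on the $12$-dimensional $k$-vector space $Q^3$, namely
$$
q_h(v)=\sum_{i,j}\bar v_ih_{ij}v_j=\sum_id_iN(v_i)+\sum_iT(\bar v_{i+1}z_iv_{i+2}).
$$

\begin{lem}\label{identities}
The following polynomial identities hold.
\begin{enumerate}[(i)]
\item $m_{i+1}m_{i+2}-N(w_i)=d_i\det h$.
\item The differential of $\det$ at $h$ is $(\dot d_i,\dot z_i)\mapsto\sum_im_i\dot d_i+\sum_iT(\dot z_i\bar w_i)$.
\item $d_1m_3\,q_h(v)=m_3N(d_1v_1+z_3v_2+\bar z_2v_3)+N(m_3v_2-w_1v_3)+d_1\det(h)N(v_3)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). By cyclic symmetry we may take $i=1$. It is enough to subtract the two expansions
\begin{align*}
m_2m_3&=d_1^2d_2d_3-d_1d_2N(z_2)-d_1d_3N(z_3)+N(z_2)N(z_3),\\
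N(w_1)&=N(z_2)N(z_3)+d_1^2N(z_1)-d_1T(z_1z_2z_3).
\end{align*}
(ii). The derivative in the direction $\dot z_i$ is $T(\dot z_iz_{i+1}z_{i+2})-d_iT(\dot z_i\bar z_i)=T(\dot z_i\bar w_i)$, and $\partial\det/\partial d_i=m_i$.\\
(iii). Completing the square in $v_1$ gives
$$
d_1q_h(v)=N(d_1v_1+z_3v_2+\bar z_2v_3)+m_3N(v_2)-T(\bar v_2w_1v_3)+m_2N(v_3).
$$
We multiply by $m_3$ and complete the square in $v_2$. The remaining coefficient of $N(v_3)$ is $m_2m_3-N(w_1)$, which is computed by (i).
\end{proof}

\begin{rmk}\label{pfaffian}
Over $\bar k$ the algebra $Q$ becomes the algebra of $2\times2$ matrices. Multiplication by the block diagonal matrix with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ then identifies $\Herm\otimes\bar k$ with the space of alternating $6\times6$ matrices, and $\det$ with the Pfaffian.
\end{rmk}

\subsection{The class $\xi_h$ and the dual variety $S_h$.}

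From now on $h$ is a linear map $k^{n+2}\to\Herm$, with $n\geq1$. So $d_i$, $m_i$ and $\det h$ are forms of degrees $1$, $2$ and $3$ in $n+2$ variables.

\begin{defin}
If the equation $\det h=0$ defines a smooth hypersurface $X_h\subset\PP^{n+1}_k$, we call $X_h$ a \emph{hermitian cubic}. Its \emph{dual variety} $S_h$ is the scheme of right $Q$-submodules of $Q^3$ of dimension four on which $q_{h(u)}$ vanishes for all $u\in k^{n+2}$.
\end{defin}

The scheme $S_h$ is a linear section of a twisted form of $\operatorname{Gr}(2,6)$. We need only one property of it. If $k'/k$ has odd degree, then $Q_{k'}$ is a division algebra, and so
\begin{equation}\label{points}
S_h(k')\neq\emptyset\iff\text{the forms $q_{h(u)}$ have a common non-trivial zero in }Q_{k'}^3.
\end{equation}

\begin{lem}\label{split}
Let $X_h$ be a hermitian cubic and let $P\in X_h(L)$, for some field $L\supset k$. If $m_1$, $m_2$, $m_3$ all vanish at $P$, then $Q_L$ is split.
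\end{lem}
\begin{proof}
Since $X_h$ is smooth at $P$, Lemma \ref{identities}(ii) shows that some $w_i(P)$ is non-zero. By Lemma \ref{identities}(i) its reduced norm is zero.
\end{proof}

Applying this to a point of odd degree, we see that some $m_i$ is not identically zero on $X_h$. For such an index $i$ and a non-zero linear form $\ell$, we set
$$
\xi_h:=[Q]\cup(-m_i/\ell^2)\in H^3(k(X_h)).
$$

\begin{prop}\label{unram}
The class $\xi_h$ does not depend on $i$ and $\ell$, and it is unramified on $X_h$. If $P\in X_h(L)$ and $m_i(P)\neq0$, then $\xi_h(P)=[Q]\cup(-m_i(P))$.
\end{prop}
\begin{proof}
Changing $\ell$ multiplies the function by a square. On $X_h$ the product of two different minors is a reduced norm, by Lemma \ref{identities}(i). So the class is independent of $i$ by Theorem \ref{MS}(i).

Let $x$ be a point of $X_h$. If $m_i(x)\neq0$ for some $i$, we can choose $\ell$ so that $-m_i/\ell^2$ is a unit at $x$. Then $\xi_h$ comes from the local ring at $x$, and it has the stated values. If $x$ has codimension one and all the $m_i$ vanish at $x$, then the residue at $x$ is zero by \eqref{residue} and Lemma \ref{split}.
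\end{proof}

\subsection{The cubics $X_t$ and $Y_t$.}

Let $h_t$ be the hermitian matrix with entries
\begin{equation}\label{ht}
d_i=x_i,\qquad z_1=t(x_1+y_1\ii),\quad z_2=t(x_2+y_2\jj),\quad z_3=t(x_3+y_3\ii\jj).
\end{equation}
We have $T(z_1z_2z_3)=2t^3(x_1x_2x_3-ab\,y_1y_2y_3)$. It follows that $\det h_t=0$ is the equation of $Y_t$ given in the introduction. Setting $y_3=0$ gives a hermitian matrix for $X_t$.

\begin{prop}\label{explicit}
Assume that $\operatorname{char}k\neq3$ and that
\begin{equation}\label{smooth}
t(t^3-1)(8t^3+1)(8t^3-27)\neq0.
\end{equation}
Then $X_t$ and $Y_t$ are smooth and contain the line $x_1=x_2=x_3=y_3=0$. Their classes vanish at the point $P_0$ of this line with $y_1=1$, $y_2=0$.
\end{prop}
\begin{proof}
We check smoothness over $\bar k$. Taking $\sqrt{-a}\,y_1$, $\sqrt{-b}\,y_2$, $\sqrt{-a}\sqrt{-b}\,y_3$ as new coordinates $y_1,y_2,y_3$, the equation of $Y_t$ becomes
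$$
\sum_i(x_i^3+x_iy_i^2)-\lambda x_1x_2x_3+2t\,y_1y_2y_3=0,\qquad\lambda=\frac{1+2t^3}{t^2}.
$$
A singular point of $Y_t$ satisfies, for all $i$,
\begin{align}
3x_i^2+y_i^2&=\lambda x_{i+1}x_{i+2},\label{dx}\\
x_iy_i&=-t\,y_{i+1}y_{i+2}.\label{dy}
\end{align}
A singular point of $X_t$ has $y_3=0$, and it satisfies \eqref{dx} for all $i$ and \eqref{dy} for $i=1,2$.

Suppose first that $y_j=0$ for some $j$, where we take $j=3$ in the case of $X_t$. Assume that $y_i\neq0$ for another index $i$. Then \eqref{dy} for $i$ gives $x_i=0$, next \eqref{dx} for $j$ gives $x_j=0$, and finally \eqref{dx} for $i$ gives $y_i=0$, a contradiction. Hence $y=0$, and $x$ is a singular point of the Hesse cubic $\sum x_i^3=\lambda x_1x_2x_3$. This forces $\lambda^3=27$, which is excluded because
$$
t^6(\lambda^3-27)=(t^3-1)^2(8t^3+1).
$$

Suppose now that $y_1y_2y_3\neq0$, and set $\pi=x_1x_2x_3$. The product of the equations \eqref{dy} gives $\pi=-t^3y_1y_2y_3\neq0$, and so $x_iy_i^2=\pi/t^2$. Multiplying \eqref{dx} by $x_i$, we get $3x_i^3=(\lambda-t^{-2})\pi=2t\pi$. The product of these three equalities gives $27=8t^3$, which is also excluded.

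The line visibly lies on both cubics. At $P_0$ we have $-m_1=N(t\ii)\neq0$, so the value of the class is zero by Proposition \ref{unram} and Theorem \ref{MS}(i).
\end{proof}

\section{The non-vanishing of the class $\xi_h$.}\label{main}

We first reduce the vanishing of $\xi_h$ to the existence of points on $S_h$. Over a valued field, such points can be excluded by comparing the diagonal of $h$ with its other entries. This leads to all the results of the introduction.

\subsection{Reduction to the dual variety.}

\begin{thm}\label{criterion}
Let $X_h$ be a hermitian cubic, let $F=k(u_1,\dots,u_{n+2})$, and let $q=q_{h(u)}$ be the generic form, defined over $F$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\xi_h=0$;
\item $q$ is isotropic;
\item $S_h$ has a closed point of odd degree.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{points}, the equivalence of (ii) and (iii) is Lemma \ref{amer}. We prove that (i) and (ii) are equivalent.

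After a cyclic renumbering, we may assume that $m_3$ is not zero on $X_h$. If $d_1=0$, then $(1,0,0)$ is a zero of $q$ and $-m_3=N(z_3)$, so both (i) and (ii) hold. We therefore assume $d_1\neq0$. The cubic form $\delta=\det h$ is irreducible, so it divides neither $d_1$ nor $m_3$. Consider the forms
$$
\rho=N\otimes\langle1,m_3\rangle,\qquad\psi=q\perp\langle\delta\rangle\otimes N
$$
over $F$, of dimensions $8$ and $16$. By Lemma \ref{identities}(iii) we have $q\cong N\otimes\langle d_1,\,d_1m_3,\,m_3\delta\rangle$, and therefore
\begin{equation}\label{psi}
\psi\cong\rho\otimes\langle d_1,\delta\rangle.
\end{equation}
In particular, $\psi$ is similar to a Pfister form. Since $q$ is a subform of more than half its dimension, $q$ is isotropic if and only if $\psi$ is hyperbolic.

Let $\kappa$ be the residue field of the $\delta$-adic valuation of $F$. It is the function field of the affine cone over $X_h$, so it is purely transcendental over $k(X_h)$. By \eqref{psi}, the first and second residues of $\psi$ at $\delta$ are both similar to the reduction $\rho_\kappa$. By Theorem \ref{MS}(i), the form $\rho_\kappa$ is hyperbolic if and only if $\xi_h=0$. This proves that (ii) implies (i).

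Conversely, assume $\xi_h=0$. Then both residues of $\psi$ at $\delta$ vanish. At any other irreducible polynomial, $\psi$ has non-degenerate reduction. Indeed, by Remark \ref{pfaffian}, a hermitian matrix with non-zero determinant is invertible, and so its quadratic form is non-degenerate. Hence all the second residues of $\psi$ vanish, and its class comes from some $\psi_0\in W(k)$ by Lemma \ref{witt}(i). The first residue at $\delta$ is the image of $\psi_0$ in $W(\kappa)$. It vanishes, so $\psi_0=0$ by Lemma \ref{witt}(ii). Thus $\psi$ is hyperbolic.
\end{proof}

\subsection{The class $\xi_h$ over a valued field.}

If $Q$ is a division algebra over a complete valued field $L$, we extend the absolute value to $Q_L$ by $|z|=|N(z)|^{1/2}$. This extension is multiplicative and ultrametric (Lemma \ref{ultra}). Let $E_i$ be the matrix with $1$ in position $(i,i)$ and $0$ elsewhere.

\begin{prop}\label{small}
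Assume that $k$ has an absolute value such that $Q$ is a division algebra over the completion $\hat k$. Let $X_h$ be a hermitian cubic. Suppose that, for $i=1,2,3$, the image of $h$ contains a matrix $h^{(i)}$ such that all the entries of $h^{(i)}-E_i$ have absolute value less than $1$. Then $\xi_h\neq0$.
\end{prop}
\begin{proof}
Suppose that $\xi_h=0$. By Theorem \ref{criterion}, the three forms $q_{h^{(i)}}$ have a common non-trivial zero $v$ over an extension $k'$ of odd degree. The $\hat k$-algebra $k'\otimes_k\hat k$ has odd dimension, so one of its residue fields $L$ has odd degree over $\hat k$. The field $L$ is complete, it contains $k'$, and $Q_L$ is a division algebra.

Choose $i$ such that $|v_i|$ is maximal, and write $h^{(i)}-E_i=(\varepsilon_{jl})$. Then
$$
0=q_{h^{(i)}}(v)=N(v_i)+\sum_{j,l}\bar v_j\varepsilon_{jl}v_l.
$$
The first term has absolute value $|v_i|^2\neq0$, and each of the others has strictly smaller absolute value. This is impossible.
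\end{proof}

\begin{cor}\label{nonconstant}
Let $k$ and $Q$ be as in Proposition \ref{small}, with $\operatorname{char}k\neq3$. If $t$ satisfies \eqref{smooth} and $|t|<1$, then the classes of $X_t$ and $Y_t$ are not constant. In characteristic zero, their images with coefficients in $\Q/\Z(2)$ are not constant either.
\end{cor}
\begin{proof}
Let $h^{(i)}$ be the value of $h_t$ at the vector with $x_i=1$ and all other coordinates zero. The non-zero entries of $h^{(i)}-E_i$ are equal to $t$, so the classes are non-zero by Proposition \ref{small}. They stay non-zero with coefficients in $\Q/\Z(2)$ by Theorem \ref{MS}(ii). They vanish at $P_0$, so they are not constant.
\end{proof}

When $t$ is large, the opposite happens.

\begin{prop}\label{large}
Let $X$ be $X_t$ or $Y_t$, under the hypotheses of Proposition \ref{explicit}, and let $\xi$ be its class. Let $L\supset k(X)$ be a complete valued field of residue characteristic different from $2$. If $|t|>1$, then the image of $\xi$ in $H^3(L)$ is zero.
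\end{prop}
\begin{proof}
We may assume that $Q_L$ is a division algebra. Choose homogeneous coordinates $(x,y)$ for the generic point of $X$. By \eqref{ht} the $z_j$ are not all zero, and $2tx_j=z_j+\bar z_j$. Hence $|x_j|\leq|z_j|/|t|$. If $|z_i|$ is maximal, then $|x_{i+1}x_{i+2}|<|N(z_i)|$, and so
$$
-m_i=N(z_i)-x_{i+1}x_{i+2}=N(z_i)(1+\varepsilon),\qquad|\varepsilon|<1.
$$
By Hensel's lemma $1+\varepsilon$ is a square. Thus $-m_i$ is a non-zero reduced norm from $Q_L$, and we conclude by Theorem \ref{MS}(i).
\end{proof}

\subsection{Local fields, global fields and function fields.}\label{fields}

\begin{proof}[Proof of Theorem \ref{thmA}]
Each of the fields in the statement has an absolute value and a quaternion algebra which is a division algebra over the completion. This is clear for local fields. In the other cases, $k$ has a discrete valuation whose residue field has characteristic different from $2$ and contains a non-square. We take for $a$ a unit lifting this non-square, and for $b$ a uniformizer.

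Choose $t$ with $|t|<1$ satisfying \eqref{smooth}, and let $X=X_t$ if $n=3$ and $X=Y_t$ if $n=4$. Proposition \ref{explicit} and Corollary \ref{nonconstant} give all the assertions except the last one.

Assume that $k$ has characteristic zero. By the Lefschetz theorems, $\Pic(X_{\bar k})=\Z$ and $\Br(X_{\bar k})=0$. The integral Hodge conjecture holds in degree four for complex cubic threefolds, because they contain lines, and for complex cubic fourfolds by \cite{V07}. By Theorem \ref{hodge}, and since unramified cohomology is invariant under extensions of algebraically closed fields \cite[\S4.4]{CT95}, we get $H^3_{\nr}(X_{\bar k},\Q/\Z(2))=0$. So Theorem \ref{descent} applies. The first term of the sequence is zero by Hilbert's Theorem 90, and the second one is non-zero. Hence the third one is non-zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}(i)]
Let $Q$ be the quaternion division algebra over $k$, and let $M$ be the affine space of linear maps $k^5\to\Herm$. Let $\mathcal U\subset M(k)$ be the set of maps $h$ such that $X_h$ is smooth and the images of the first three basis vectors satisfy the hypothesis of Proposition \ref{small}. It is open for the $p$-adic topology, and it contains the matrix of $X_p$. So it is Zariski dense in $M$.

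A general cubic threefold is Pfaffian \cite[\S8]{Bea}. By Remark \ref{pfaffian}, the morphism $\det$ from $M$ to the space of cubic forms is then dominant. It is therefore smooth at some point of $\mathcal U$, and by the implicit function theorem $\det(\mathcal U)$ contains a non-empty open set. Every cubic in $\det(\mathcal U)$ has the required property, by Proposition \ref{small} and Theorem \ref{MS}(ii).
\end{proof}

\subsection{Fibrations over a complex surface.}\label{surface}

We now combine Propositions \ref{small} and \ref{large}. The function $t$ will have poles wherever $Q$ is ramified, and it will be small for an absolute value which is non-trivial on the constants.

\begin{proof}[Proof of Corollary \ref{corC}(ii)]
Set $k=\C(B)$, and let $a,b\in k$ be local parameters at a point of $B$. Then $Q=(a,b)$ is a division algebra, since its iterated residue at that point is non-zero. Let $\Delta\subset B$ be the union of the supports of the divisors of $a$ and $b$. Choose an affine open set $U\subset B$ containing the singular points and the generic points of $\Delta$, and a non-zero function $s\in\oo(U)$ vanishing on $\Delta\cap U$.

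By Lemma \ref{gauss}, the field $k$ has an absolute value which is non-trivial on $\C$ and such that $Q$ is a division algebra over the completion. Choose $\tau\in\C^*$ with $|\tau|<|s|$, and set
$$
t=\tau/s.
$$
The function $t$ is not constant, so it satisfies \eqref{smooth}. Let $X$ be $X_t$ or $Y_t$, according to $n$, and let $\mathcal X\to B$ be a smooth projective complex variety with generic fibre $X$. The class $\xi\in H^3(k(X))=H^3(\C(\mathcal X))$ is non-zero by Corollary \ref{nonconstant}.

We claim that $\xi$ is unramified on $\mathcal X$. Let $v$ be the valuation of a prime divisor of $\mathcal X$, let $L$ be the completion of $\C(\mathcal X)$ at $v$, and let $c\in B$ be the image of the generic point of the divisor. There are four cases.
\begin{enumerate}[(i)]
\item The point $c$ is the generic point of $B$. Then $\partial_v\xi=0$ by Proposition \ref{unram}.
\item The point $c$ is the generic point of a curve not contained in $\Delta$. Then $a$ and $b$ are units at $c$. The conic of $Q$ has smooth reduction at $c$, with a rational point by Tsen's theorem. By Hensel's lemma, $Q_L$ is split.
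\item The point $c$ is closed, and it is not a singular point of $\Delta$. Then $a$ and $b$ are products of a unit of $\oo_{B,c}$ and a power of one and the same function $\pi$. The units of $\oo_{B,c}$ are squares in $L$, and $(\pi)\cup(\pi)=(\pi)\cup(-1)=0$. So $Q_L$ is split.
\item The point $c$ is a generic point or a singular point of $\Delta$. Then $c\in\Delta\cap U$, so $v(s)>0$ and $v(t)<0$. Proposition \ref{large} applies to $L$.
\end{enumerate}
In the last three cases $\xi$ is zero in $H^3(L)$, so its residue is zero. This proves the claim. By Theorem \ref{MS}(ii), we obtain $H^3_{\nr}(\mathcal X,\Q/\Z(2))\neq0$.

The general fibres of $\mathcal X\to B$ are rationally connected, and $P_0$ gives a rational section. So $\CH_0(\mathcal X)$ is supported on the closure of this section, which is a surface. By Theorem \ref{hodge}, some integral Hodge class in $H^4(\mathcal X,\Z)$ is not algebraic. Finally, $X$ is a smooth cubic with a rational point, so it is unirational over $k$ by \cite{Kol}. Hence $\mathcal X$ is unirational if $B$ is rational.
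\end{proof}

\begin{rmk}
For $B=\PP^2$ there is an explicit example defined over $\Q$. Let $a,b$ be affine coordinates and take
$$
t=\frac{3(1+a+b)^3}{ab}.
$$
Here $\Delta$ is the coordinate triangle, and $U$ is the complement of the line $1+a+b=0$. In place of Lemma \ref{gauss} we use the Gauss extension to $\C(a,b)$ of a $3$-adic absolute value on $\C$. We have $|t|=|3|<1$, and the norm form of $Q$ has anisotropic reduction, because $a$ and $b$ remain independent variables in the residue field.
\end{rmk}

\section{Some results on quadrics and on valued fields.}\label{aux}

It remains to prove the three lemmas quoted in Section \ref{main}.

\subsection{The generic member of a system of quadrics.}

The next lemma is a form of the theorem of Colliot-Th\'el\`ene and Levine \cite{CTL}. We give the proof, because our base locus need not be a complete intersection.

\begin{lem}\label{amer}
Let $q_0,\dots,q_r$ be quadratic forms on a $k$-vector space $V$, not all zero. The form $\sum u_jq_j$ is isotropic over $k(u_0,\dots,u_r)$ if and only if the $q_j$ have a common non-trivial zero over an extension of $k$ of odd degree.
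\end{lem}
\begin{proof}
A common zero over an extension of odd degree gives isotropy by Springer's theorem. Conversely, let $A\subset\PP(V)$ be the locus of common zeros, and let $W\subset\PP(V)\times\PP^r$ be the divisor $\sum u_jq_j=0$. Write $\alpha$ and $\beta$ for the hyperplane classes of the two factors, so that $W$ has class $2\alpha+\beta$.

If the generic form is isotropic, then $W\to\PP^r$ has a rational section. Its closure is an $r$-cycle $Z$ with $\deg(\beta^r\cdot Z)=1$. The complement of $A\times\PP^r$ in $W$ is a projective bundle over $\PP(V)\setminus A$. By the localization sequence and the projective bundle formula, $\CH_r(W)$ is generated by classes of two kinds:
\begin{enumerate}[(i)]
\item the classes $\alpha^i\beta^j\cdot[W]$;
\item the classes $[A'\times\PP^{r-e}]$, where $A'\subset A$ is an integral subvariety of dimension $e$.
\end{enumerate}
For a class of the first kind, the product with $\beta^r$ has degree $2\deg(\alpha^{i+1}\beta^{j+r})$, which is even. For a class of the second kind, this product is zero if $e>0$, and it has degree $\deg A'$ if $e=0$. Since $\deg(\beta^r\cdot Z)$ is odd, $A$ has a closed point of odd degree.
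\end{proof}

\subsection{Quaternion algebras over valued fields.}

\begin{lem}\label{ultra}
Let $D$ be a quaternion division algebra over a complete valued field $L$. Then $|z|=|N(z)|^{1/2}$ is multiplicative, ultrametric and invariant under conjugation.
\end{lem}
\begin{proof}
Only the ultrametric inequality needs an argument, and by multiplicativity it is enough to show that $|1+z|\leq\max(1,|z|)$. This holds because, on the subfield $L(z)$, our function is the unique extension of the absolute value of $L$.
\end{proof}

\begin{lem}\label{gauss}
Let $B$ be an integral complex variety, and let $Q=(a,b)$ be a division algebra over $\C(B)$. There is an absolute value on $\C(B)$, non-trivial on $\C$, such that $Q$ is a division algebra over the completion.
\end{lem}
\begin{proof}
The variety $B$ and the functions $a,b$ are defined over a countable algebraically closed subfield $k_0\subset\C$. Let $F_0$ be the corresponding function field over $k_0$, so that $\C(B)$ is the fraction field of $F_0\otimes_{k_0}\C$. As $\C$ is transcendental over $k_0$, it has a non-trivial absolute value which is trivial on $k_0$. Let $\kappa\supset k_0$ be its residue field.

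Choose a basis $(f_\nu)$ of $F_0$ over $k_0$, and set $|\sum f_\nu\otimes c_\nu|=\max|c_\nu|$. This function is multiplicative, because $F_0\otimes_{k_0}\kappa$ is a domain. So it extends to an absolute value on $\C(B)$. It is trivial on $F_0$, and its residue field is the fraction field of $F_0\otimes_{k_0}\kappa$.

Suppose that the norm form $\langle1,-a,-b,ab\rangle$ has a non-trivial zero over the completion. After scaling, reducing and clearing denominators, we get a non-trivial zero with coordinates in $F_0\otimes_{k_0}R$, for a finitely generated $k_0$-algebra $R\subset\kappa$. Evaluating at a general $k_0$-point of $\operatorname{Spec}R$ gives a non-trivial zero over $F_0$. This contradicts the assumption that $Q$ is a division algebra.
\end{proof}

\end{document}
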